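\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}
\newcommand{\ee}{\bm{e}}
\newcommand{\rr}{\bm{r}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Spaces whose quasi-greedy bases are democratic]{Banach spaces in which all quasi-greedy bases are democratic}
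\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All quasi-greedy bases of $c_0$, $\ell_2$ and $\ell_1$ are democratic, with fundamental functions of order $1$, $m^{1/2}$ and $m$. We determine which fundamental functions a Banach space can impose in this way. If the democracy constants are controlled by the quasi-greedy constants, only these three occur. This is a Lindenstrauss--Zippin theorem for the greedy algorithm, and it holds in arbitrary Banach spaces. Without such control every fundamental function occurs. In particular, for each $1<p<\infty$ there is a twisted sum of $\ell_p$ with itself which has quasi-greedy bases, all of them democratic with fundamental function of order $m^{1/p}$. In superreflexive spaces with an unconditional basis only $m^{1/2}$ is possible. We also show that a Banach space whose unconditional basis is unique and greedy may have a non-democratic quasi-greedy basis, contrary to a pattern suggested by Albiac, Ansorena and Bello.
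\end{abstract}

\maketitle

\section{Introduction}
\noindent Two properties of a basis govern the thresholding greedy algorithm of Konyagin and Temlyakov \cite{KT}. The algorithm converges exactly when the basis is quasi-greedy \cite{Wo00}. It performs as well as the best coordinate projection, up to a constant, exactly when the basis is also democratic \cite{DKKT}. In some spaces the first property implies the second. This paper is about how such spaces can arise.

We first fix the terminology. A \emph{basis} of a real or complex Banach space $\XX$ is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span which has a bounded sequence of biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$. For $A\subseteq\NN$ finite put
\[
S_Af=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad \Ind_A=\sum_{n\in A}\xx_n .
\]
The set $A$ is a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ whenever $n\in A$ and $k\notin A$. We call $\XB$ \emph{$K$-quasi-greedy} if $\|\xx_n\|\le K$ and $\|\xx_n^*\|\le K$ for all $n$, and $\|S_Af\|\le K\|f\|$ for all $f\in\XX$ and all greedy sets $A$ of $f$. It is \emph{$D$-democratic} if $\|\Ind_A\|\le D\|\Ind_B\|$ whenever $|A|=|B|$. Democratic quasi-greedy bases are called \emph{almost greedy}, and democratic unconditional bases are called \emph{greedy}. The \emph{fundamental function} of $\XB$ is
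\[
\varphi(m)=\sup\Big\{\Big\|\sum_{n\in A}a_n\,\xx_n\Big\|\colon |A|\le m,\ |a_n|\le1\Big\},\quad m\in\NN .
\]
Both $\varphi(m)$ and $\psi(m):=m/\varphi(m)$ are non-decreasing \cite{DKKT}. The symbols $\lesssim$ and $\approx$ denote inequalities and equivalences up to multiplicative constants.

\subsection*{Spaces that force democracy}
Let us say that $\XX$ \emph{forces democracy} if it has a quasi-greedy basis and all its quasi-greedy bases are democratic. This happens in $\ell_2$, with $\varphi(m)\approx m^{1/2}$ \cite{Wo00}, in $c_0$, with $\varphi(m)\approx1$ \cite{DKK}, and in $\ell_1$ and $L_1$, with $\varphi(m)\approx m$ \cite{DSBT}. It fails in $\ell_p$ and $L_p$ for the other indices $1<p<\infty$; see \cite{An} for the almost greedy bases of $L_p$.

Albiac, Ansorena and Wojtaszczyk \cite{AAW} drew attention to the fact that $c_0$, $\ell_1$ and $\ell_2$ are also the only Banach spaces with a unique unconditional basis, by the Lindenstrauss--Zippin theorem \cite{LZ}. Guided by this, they proved that the quasi-Banach spaces $\ell_p$, $0<p<1$, force democracy. Albiac, Ansorena and Bello \cite{ABB} extended this to $H_p(\mathbb D)$ and other non-locally convex spaces. They suggested that a space, locally convex or not, should force democracy whenever its unconditional basis is unique up to permutation and greedy.

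All these results give sufficient conditions. As far as we know, no general necessary condition has been found, and no Banach space has been shown to force a fundamental function other than $1$, $m^{1/2}$ or $m$. We will see that the significance of these three functions depends on a matter of uniformity.

Say that $\XX$ forces democracy \emph{uniformly} if, in addition, for every $K$ there is $D$ such that all $K$-quasi-greedy bases of $\XX$ are $D$-democratic. The spaces $c_0$, $\ell_2$, $\ell_1$ and $L_1$ have this property. Indeed, each of them is isomorphic to a $c_0$-sum or an $\ell_p$-sum of infinitely many copies of itself, and such a sum of $K$-quasi-greedy bases is $K$-quasi-greedy. Our first theorem is a converse.

\begin{theorem}\label{thm:A}
Let $\XX$ be a Banach space that forces democracy uniformly. Then the fundamental function of any quasi-greedy basis of $\XX$ is equivalent to $1$, to $m^{1/2}$ or to $m$.
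\end{theorem}

In the first case the basis is equivalent to the unit vector system of $c_0$. Without uniformity there is no restriction at all.

\begin{theorem}\label{thm:B}
Let $\varphi\colon\NN\to(0,\infty)$ be such that $\varphi(m)$ and $m/\varphi(m)$ are non-decreasing. There is a Banach space $\XX$ with an almost greedy Schauder basis such that every quasi-greedy basis of $\XX$ is democratic, with fundamental function equivalent to $\varphi$. Moreover, $\XX$ can be chosen
\begin{enumerate}[(i)]
\item reflexive, if $\varphi(m)$ and $m/\varphi(m)$ are unbounded;
\item superreflexive, if $\varphi$ has the lower and upper regularity properties;
\item to have a subspace $\YY$ with $\YY\simeq\XX/\YY\simeq\ell_p$, if $\varphi(m)=m^{1/p}$ with $1<p<\infty$.
\end{enumerate}
\end{theorem}

The regularity properties are recalled in Section~\ref{sec:prelim}. They are necessary in (ii) by \cite[Proposition 4.1]{DKKT}. So every fundamental function that an almost greedy basis can have is forced by some space, both among Banach spaces and among superreflexive spaces. In the latter class, an unconditional basis can take the place of uniformity.

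\begin{theorem}\label{thm:C}
Let $\XX$ be a superreflexive space with a normalized unconditional basis $\XB$. If $\XX$ forces democracy, the fundamental function of $\XB$ is equivalent to $m^{1/2}$.
\end{theorem}

The same method, together with a recent uniqueness theorem from \cite{AA}, shows that the pattern suggested in \cite{ABB} fails.

\begin{theorem}\label{thm:D}
There is a Banach space whose normalized unconditional basis is unique up to equivalence and permutation and is greedy, and which has a quasi-greedy basis that is not democratic.
\end{theorem}

Several ingredients have earlier sources. Theorem~\ref{thm:A} is proved in Section~\ref{sec:uniform} by inserting complemented copies of $\ell_1^d$, $\ell_2^d$ or $\ell_\infty^d$ into a given basis. The search for these copies follows the tradition of \cite{LZ,Tz}. The insertion is inspired by the Dilworth--Kalton--Kutzarova method \cite{DKK}, in which thresholding acts like a partial sum projection on blocks of rapidly increasing size. The spaces of Theorem~\ref{thm:B}, built in Section~\ref{sec:twisted}, come from applying the Kalton--Peck twisting \cite{KP} to a symmetric space of Davis type \cite[Section 3.b]{LT1}. Related twisted sums of Lorentz spaces appear in \cite{Ca,CFG}. To identify the fundamental function we use the large coefficient technique of \cite{Ka,Wo97}, as do \cite{AAW,ABB}. There the large coefficients come from the lack of local convexity, and here they come from the twisting. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Section~\ref{sec:unc}.

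\section{Preliminaries}\label{sec:prelim}
\noindent A non-decreasing positive sequence $\gamma$ has the \emph{lower regularity property} (LRP) if there is $d\in\NN$ with $\gamma(dm)\ge2\gamma(m)$ for all $m$. In that case there is $\alpha>0$ such that
\begin{equation}\label{eq:lrp}
\gamma(k)\lesssim (k/m)^\alpha\gamma(m),\quad k\le m .
\end{equation}
A fundamental function $\varphi$ has the \emph{upper regularity property} (URP) if $\psi$ has the LRP. Then \eqref{eq:lrp}, applied to $\psi$, gives $\sum_{k\le m}1/\varphi(k)\lesssim\psi(m)$.

If $\gamma$ is unbounded and fails the LRP, then for every $d$ there are arbitrarily large $N$ with
\begin{equation}\label{eq:nolrp}
\gamma(dN)<2\gamma(N).
\end{equation}
Indeed, for each $d'\ge d$ some $N$ satisfies $\gamma(d'N)<2\gamma(N)$, and then $\gamma(N)>\gamma(d')/2$.

We call a basis \emph{truncation quasi-greedy} if there is a constant $C_T$ such that
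\begin{equation}\label{eq:T}
t\,\Big\|\sum_{n\in A}a_n\,\xx_n\Big\|\le C_T\|f\|
\quad\text{whenever } |a_n|\le1 \text{ and } |\xx_n^*(f)|\ge t \text{ for } n\in A .
\end{equation}
Every quasi-greedy basis has this property; see \cite[Lemmas 2.1 and 2.2]{DKKT}, and \cite[Section 4]{AABW} for complex scalars. Hence an almost greedy basis satisfies $\|\Ind_A\|\approx\varphi(|A|)$. Moreover, the $m$th largest modulus $f_m^*$ of the coefficients of $f$ satisfies
\begin{equation}\label{eq:weak}
\varphi(m)\,f_m^*\lesssim\|f\|,\quad f\in\XX,\ m\in\NN .
\end{equation}

\begin{lemma}\label{lem:random}
Let $\XB$ be truncation quasi-greedy, let $A\subseteq\NN$ be finite, and let $(f_n)_{n\in A}$ in $\XX$ satisfy $|\xx_n^*(f_n)|\ge t$. If $|a_n|\le1$ for $n\in A$, then
\[
t\,\Big\|\sum_{n\in A}a_n\,\xx_n\Big\|\le 2C_T\Ave_{\varepsilon_n=\pm1}\Big\|\sum_{n\in A}\varepsilon_nf_n\Big\| .
\]
\end{lemma}

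\begin{proof}
Put $f_\varepsilon=\sum_{n\in A}\varepsilon_nf_n$ and $B_\varepsilon=\{n\in A\colon|\xx_n^*(f_\varepsilon)|\ge t\}$. Reversing the sign $\varepsilon_n$ changes $\xx_n^*(f_\varepsilon)$ by at least $2t$. So the probability $p_n$ that $n\in B_\varepsilon$ is at least $1/2$. Now apply \eqref{eq:T} to each term of the average
\[
\sum_{n\in A}a_n\,\xx_n=2\Ave_{\varepsilon}\sum_{n\in B_\varepsilon}\frac{a_n}{2p_n}\,\xx_n .\qedhere
\]
\end{proof}

\section{Spaces that force democracy uniformly}\label{sec:uniform}
\noindent Throughout this section $\XB$ is an almost greedy basis of $\XX$ whose fundamental function $\varphi$ is unbounded.

\begin{definition}
Let $\rho\in\{1,2,\infty\}$. A biorthogonal family $(\rr_i,\rr_i^*)_{i=1}^d$ is a \emph{$\rho$-system} of length $d$, with constant $K$, flatness $\delta$ and finite support $\sigma\subseteq\NN$, if
\begin{enumerate}[(a)]
\item $\rr_i\in\spn(\xx_n\colon n\in\sigma)$ and $\rr_i^*\in\spn(\xx_n^*\colon n\in\sigma)$ for all $i$;
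\item $\|\sum_ic_i\rr_i\|\le K\|c\|_\rho$ for all scalars $c=(c_i)$, and $\|(\rr_i^*(f))_i\|_\rho\le K\|f\|$ for all $f\in\XX$;
\item $|\xx_n^*(\rr_i)|\le\delta$ and $|\rr_i^*(\xx_n)|\le\delta$ for all $n$ and $i$.
\end{enumerate}
\end{definition}

By (b), the sum of any $k$ of the vectors $\rr_i$ has norm between $k^{1/\rho}/K$ and $Kk^{1/\rho}$. The next lemma makes room for such vectors in a basis by shifting each system onto the following one. Only part (i) is needed in this section.

\begin{lemma}\label{lem:insert}
For $j\in\NN$ let $(\rr_{j,i},\rr_{j,i}^*)_{i=1}^{d_j}$ be a $\rho$-system with constant $K$, flatness $\delta_j$ and support $\sigma_j$. Assume that the sets $\sigma_j$ are pairwise disjoint and that $\delta_j\to0$.
\begin{enumerate}[(i)]
\item Suppose that $d_j=d$ for all $j$. Then $\XX$ has a $K'$-quasi-greedy basis that contains infinitely many vectors of $\XB$ and the $d$ vectors of one of the systems. The constant $K'$ depends only on $\XB$ and $K$.
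\item Suppose that $d_j\to\infty$, and that there is $C$ such that for every $t>0$ there is $J$ with
\begin{equation}\label{eq:H}
\Big\|\sum_{(j,i)\in I}\rr_{j,i}^*(f)\,\rr_{j,i}\Big\|\le C
\end{equation}
whenever $\|f\|\le1$ and $I$ is a finite set of pairs with $j>J$ and $|\rr_{j,i}^*(f)|\ge t$. Then $\XX$ has a quasi-greedy basis that contains infinitely many vectors of $\XB$ and, for every $d$, at least $d$ vectors from one of the systems.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to a subsequence of the systems and, in case (ii), shorten them so that $d_j=2^j$. Put $d_0=b_0=0$ and $b_J=\sum_{j\le J}|\sigma_j|$. By \eqref{eq:weak} there is $m_J\ge1$ such that no norm-one vector has more than $m_J$ coefficients of modulus at least $1/(2b_J)$. The numbers $b_J$ and $m_J$ depend only on the first $J$ systems chosen. So we can choose the subsequence recursively in such a way that, for all $J\ge1$,
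\[
2Kd_j\delta_j\le\eta_J:=\min\{1/(2b_J),\,1/m_J\},\quad j>J,
\]
and, in case (ii), \eqref{eq:H} holds for $t=1/b_J$ and pairs with $j>J$. We also arrange that infinitely many integers lie outside $\bigcup_j\sigma_j$.

\emph{The new basis.} Call the pair $(j,i)$ \emph{free} if $d_{j-1}<i\le d_j$. The operators
\begin{align*}
P_jf&=\sum_{i\le d_j}\rr_{j,i}^*(f)\,\rr_{j,i},&
F_jf&=\sum_{d_{j-1}<i\le d_j}\rr_{j,i}^*(f)\,\rr_{j,i},\\
V_jf&=\sum_{i\le d_j}\rr_{j,i}^*(f)\,\rr_{j+1,i},&
W_jf&=\sum_{i\le d_j}\rr_{j+1,i}^*(f)\,\rr_{j,i}
\end{align*}
have norm at most $K^2$. On $\spn(\XB)$ define
\[
T=\Id+\sum_j(V_j-P_j),\qquad U=\Id+\sum_j(W_j-P_j).
\]
Both maps are the identity on the common kernel of the functionals $\rr_{j,i}^*$. For $i\le d_j$ we have $T\rr_{j,i}=\rr_{j+1,i}$ and $U\rr_{j+1,i}=\rr_{j,i}$, while $U\rr_{j,i}=0$ if $(j,i)$ is free. Therefore the family $\YB$ consisting of the vectors $\yy_n=T\xx_n$, $n\in\NN$, and the vectors $\rr_{j,i}$ with $(j,i)$ free spans $\spn(\XB)$. Its biorthogonal functionals are $\yy_n^*=\xx_n^*\circ U$ and $\rr_{j,i}^*$.

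Outside $\bigcup_j\sigma_j$ we have $\yy_n=\xx_n$ and $\yy_n^*=\xx_n^*$. For $n\in\sigma_j$,
\[
\yy_n=\xx_n+(V_j-P_j)\xx_n,\qquad \yy_n^*=\xx_n^*+\xx_n^*\circ(W_j-P_j).
\]
So $\YB$ is a basis of $\XX$, with bounds depending only on $\XB$ and $K$. By flatness,
\begin{equation}\label{eq:close}
\|\yy_n-\xx_n\|\le\eta_J,\qquad\|\yy_n^*-\xx_n^*\|\le\eta_J,\qquad n\in\sigma_j,\ j>J .
\end{equation}
The basis $\YB$ contains the required vectors.

\emph{Quasi-greediness.} By a standard perturbation argument it suffices to consider $f\in\spn(\XB)$ with $\|f\|=1$. Below, $O(1)$ stands for a vector whose norm is bounded in terms of $\XB$ and $K$, and of $C$ in case (ii). The projections $S_A$ refer to $\XB$.

A greedy set of $f$ with respect to $\YB$ consists of a set $G\subseteq\NN$ and a set $I$ of free pairs. With $g=Uf$, the corresponding greedy sum is
\[
h=TS_Gg+\sum_{(j,i)\in I}\rr_{j,i}^*(f)\,\rr_{j,i}.
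\]
Let $t$ be the smallest modulus of a selected coefficient. If $t=0$ then $h=f$, so assume $t>0$. Let $J$ be the least integer with $tb_J>1$, and put $E=\bigcup_{j<J}\sigma_j$. Then $t|E|\le1$.

We first treat the levels $j<J$. For these, $P_jg=W_jf$ and $V_jg=(P_{j+1}-F_{j+1})f$. Also $S_Eg=S_Ef+\sum_{j<J}(W_j-P_j)f$. Since $F_1=P_1$, the sum telescopes:
\[
TS_Eg+\sum_{j<J}F_jf=S_Ef+(P_J-F_J)f=S_Ef+O(1).
\]
The left-hand side is the part of the $\YB$-expansion of $f$ at levels $j<J$. It has at most $2|E|$ terms, and those omitted from $h$ have coefficients of modulus at most $t$. The pairs in $I$ with $j=J$ contribute $O(1)$ to $h$. Those with $j>J$ do not exist in case (i), and contribute $O(1)$ in case (ii) because $t>1/b_J$. Hence
\begin{equation}\label{eq:h}
h=S_Ef+TS_{G\setminus E}\,g+O(1).
\end{equation}

Let $\Lambda$ be the set of all $n\in\bigcup_{j>J}\sigma_j$ with $|\xx_n^*(f)|\ge t/2$. Then $|\Lambda|\le m_J$, so \eqref{eq:close} gives
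\[
f':=f+(W_J-P_J)f+S_\Lambda(g-f)=O(1).
\]
On $E$ the coefficients of $f'$ are those of $f$. Outside $E$ they are those of $g$, except at the indices in $\bigcup_{j>J}\sigma_j\setminus\Lambda$. There both have modulus less than $t$, since $\eta_J<t/2$, and so these indices are not in $G$. Consequently
\[
G'=(G\setminus E)\cup\{n\in E\colon|\xx_n^*(f)|\ge t\}
\]
is a greedy set of $f'$ with respect to $\XB$, and
\[
w:=S_Ef+S_{G\setminus E}\,g=S_{G'}f'+S_{E\setminus G'}f=O(1).
\]
Finally, $V_J-P_J$ vanishes on $S_Ef$, and so
\[
S_Ef+TS_{G\setminus E}\,g=w+(V_J-P_J)w+\sum_{n\in G\cap\Lambda}\yy_n^*(f)(\yy_n-\xx_n).
\]
This is $O(1)$ by \eqref{eq:close}. By \eqref{eq:h}, so is $h$.
\end{proof}

\begin{lemma}\label{lem:exist}
Suppose that $\psi$ is also unbounded. Let $\rho=\infty$ if $\varphi$ fails the LRP, let $\rho=1$ if $\varphi$ has the LRP and fails the URP, and let $\rho=2$ if it has both. There is $K$ such that for every $d\in\NN$ and $\delta>0$ there is a $\rho$-system of length $d$, constant $K$ and flatness $\delta$, supported outside any prescribed finite set.
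\end{lemma}

\begin{proof}
All implicit constants depend only on $\XB$, and all sets are chosen outside the prescribed one.

\emph{The case $\rho=2$.} Let $|\sigma|=N$ be a large multiple of $2^d$. Let $\omega_1,\dots,\omega_d$ be Rademacher functions on $\sigma$, that is, independent symmetric signs for the uniform probability. Put
\[
\rr_i=\frac1{\varphi(N)}\sum_{n\in\sigma}\omega_i(n)\,\xx_n,\qquad
\rr_i^*=\frac1{\psi(N)}\sum_{n\in\sigma}\omega_i(n)\,\xx_n^* .
\]
This family is biorthogonal, and its flatness tends to zero as $N\to\infty$. Let $\alpha$ be as in \eqref{eq:lrp} for $\varphi$, and let $\|c\|_2\le1$. By Khintchine's inequality with exponent $2/\alpha$, the set where $|\sum_ic_i\omega_i|>2^l$ has cardinality $\lesssim2^{-2l/\alpha}N$. Splitting into dyadic level sets gives
\[
\Big\|\sum_ic_i\rr_i\Big\|\lesssim1+\sum_{l\ge0}2^l\,2^{-2l}\lesssim1 .
\]
By \eqref{eq:weak} and the URP, $\|\sum_{n\in A}a_n\xx_n^*\|\lesssim\psi(|A|)$ when $|a_n|\le1$. Since $\psi$ has the LRP, the same computation gives $\|\sum_ic_i\rr_i^*\|\lesssim1$.

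\emph{The case $\rho=\infty$.} By \eqref{eq:nolrp}, take a large $N$ with $\varphi(dN)<2\varphi(N)$. Given a set $B$ with $|B|=N$, consider the following seminorm on scalar families $a=(a_n)_{n\in B}$:
\[
\pi(a)=\inf\Big\{\|f\|+\frac{\|b\|_1}{\psi(N)}\colon a_n=\xx_n^*(f)+b_n\text{ for }n\in B\Big\}.
\]
Suppose that $a_n=1$ for all $n$. In any such representation either $\|b\|_1\ge N/4$, or $|\xx_n^*(f)|\ge1/2$ for at least $N/2$ indices. So $\pi(a)\approx\varphi(N)$ by \eqref{eq:weak}. The Hahn--Banach theorem yields $g_B\in\spn(\xx_n^*\colon n\in B)$ with
\[
\|g_B\|\le1,\qquad\sup_n|g_B(\xx_n)|\le1/\psi(N),\qquad g_B(\Ind_B)\approx\varphi(N).
\]
Choose disjoint sets $B_1,\dots,B_d$ of size $N$, and put $\rr_i^*=g_{B_i}$ and $\rr_i=\Ind_{B_i}/g_{B_i}(\Ind_{B_i})$. Then $\|\sum_ic_i\rr_i\|\lesssim\|c\|_\infty\varphi(dN)/\varphi(N)\lesssim\|c\|_\infty$, and the flatness tends to zero as $N\to\infty$.

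\emph{The case $\rho=1$.} For $F\subseteq\NN$ finite put
\[
\gamma_F(m)=\sup\Big\{\sum_{n\in A}|\xx_n^*(f)|\colon\|f\|\le1,\ |A|\le m,\ A\cap F=\emptyset\Big\},
\]
and let $\gamma(m)=\inf_F\gamma_F(m)$. Testing on $\Ind_A/\varphi(m)$ gives $\gamma\ge\psi$. Separating the $m$ largest terms of the sum and using \eqref{eq:weak} for the others, we get
\[
\gamma(km)\le\gamma(m)+Ck\,\psi(m),\quad k,m\in\NN .
\]
If $\gamma$ had the LRP, this would give $\gamma\approx\psi$, and $\psi$ would have the LRP. So $\gamma$ fails it. By \eqref{eq:nolrp} there are a large $N$ and a finite set $F$ with $\gamma_F(dN)<2\gamma(N)$.

Outside any finite set we can find $A$ with $|A|\le N$, a functional $g=\gamma(N)^{-1}\sum_{n\in A}a_n\xx_n^*$ with $|a_n|\le1$, and a finitely supported $u$ with $\|u\|\le2$ and $g(u)=1$. Remove from $u$ a greedy sum with $l=\lfloor\gamma(N)/(4\sup_n\|\xx_n^*\|)\rfloor$ terms. This changes $g(u)$ by at most $1/2$. After rescaling we therefore have $g(u)=1$ and $\|u\|\lesssim1$, and by \eqref{eq:weak} the coefficients of $u$ are $\lesssim1/\varphi(l)$.

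Choose a sequence $(u_k,g_k)$ of such pairs, with $g_k$ supported outside $F$ and outside the supports of all earlier $u$'s and $g$'s. Given a finite set $F'$, compactness provides $k<k'$ such that $g_{k'}$ is supported outside $F'$ and $\|S_{F'}(u_{k'}-u_k)\|\le1$. Then
\[
\rr=(\Id-S_{F'})(u_{k'}-u_k),\qquad\rr^*=g_{k'}
\]
are supported outside $F'$ and satisfy $\rr^*(\rr)=1$ and $\|\rr\|\lesssim1$. Repeating this $d$ times, with $F'$ containing the supports already used, gives a biorthogonal family. It satisfies $\|\sum_ic_i\rr_i\|\lesssim\|c\|_1$ and
\[
\sum_{i=1}^d|\rr_i^*(f)|\le\frac{\gamma_F(dN)}{\gamma(N)}\|f\|\le2\|f\| .
\]
Its flatness is $\lesssim1/\gamma(N)+1/\varphi(l)$, which tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\XB$ be a quasi-greedy, hence almost greedy, basis of $\XX$. If $\varphi$ is bounded then $\varphi(m)\approx1$, and if $\psi$ is bounded then $\varphi(m)\approx m$. Suppose that both are unbounded, and let $\rho$ be as in Lemma~\ref{lem:exist}. By that lemma and Lemma~\ref{lem:insert}(i) there is $K'$ with the following property. For every $d$, some $K'$-quasi-greedy basis of $\XX$ contains $d$ vectors whose sum has norm $\approx\varphi(d)$, and $d$ vectors whose sum has norm $\approx d^{1/\rho}$. These bases are uniformly democratic, so $\varphi(d)\approx d^{1/\rho}$. Since $\varphi$ and $\psi$ are unbounded, $\rho=2$.
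\end{proof}

\section{Twisted sums that force a prescribed fundamental function}\label{sec:twisted}
\noindent If $\varphi$ or $\psi$ is bounded, Theorem~\ref{thm:B} holds with $\XX=c_0$ or $\XX=\ell_1$ by \cite{DKK,DSBT}. So we assume that both are unbounded and that $\varphi(1)=1$. Fix $1<q<\infty$ and let $q'$ be its conjugate index.

Let $N_0=1$, and let $N_{j+1}$ be the least integer $N$ such that $\varphi(N)\ge2\varphi(N_j)$ and $\psi(N)\ge2\psi(N_j)$. For a null family of scalars $z$ on a countably infinite set, define the norms
\[
|z|_j=\frac1{\psi(N_j)}\max_{|A|=N_j}\sum_{k\in A}|z(k)|,\quad j\ge0 .
\]
We have $|z|_0=\|z\|_\infty$ and
\begin{equation}\label{eq:basic}
|z|_j\le\min\{\varphi(N_j)\|z\|_\infty,\ \|z\|_1/\psi(N_j)\}.
\end{equation}
Fix a non-increasing ordering of the moduli of the entries of $z$. Let $H_kz$ be the restriction of $z$ to its $N_k$ largest entries, and put $H_{-1}z=0$. Then $\|H_kz\|_1=\psi(N_k)|z|_k$ and $\|z-H_kz\|_\infty\le|z|_k/\varphi(N_k)$. So \eqref{eq:basic} gives
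\begin{equation}\label{eq:decay}
|z-H_kz|_j\le2^{j-k}|z|_k\quad(j\le k),\qquad
|H_kz|_j\le2^{k-j}|z|_k\quad(j\ge k).
\end{equation}

We work with pairs $z=(y,x)$ of sequences, regarded as families on $\NN\times\{1,2\}$, and denote the unit vectors by $\ee_k$. Put
\[
D(y,x)=(x,0),\qquad R_s=\Id+sD,\quad s\in\mathbb R .
\]
Then $R_sR_t=R_{s+t}$, $DR_s=R_sD=D$ and $|Dz|_j\le|z|_j$. For $z$ finitely supported and $\Omega\subseteq\NN\cup\{0\}$ define
\[
\|z\|_\Omega=\sup\Big\{\sum_{j\in\Omega}u_j\,\big|R_{\log u_j}z\big|_j\colon u_j\ge0,\ \sum_ju_j^{q'}\le1\Big\},
\]
where terms with $u_j=0$ are omitted. This is a seminorm, and it is subadditive in $\Omega$. Write $\|z\|$ for $\|z\|_{\NN\cup\{0\}}$. Since $u(1+|\log u|)\le1$ for $0<u\le1$, we have
\begin{equation}\label{eq:squeeze}
\max_{j\in\Omega}|z|_j\le\|z\|_\Omega\le\sum_{j\in\Omega}|z|_j .
\end{equation}
From $|R_tDz|_j=|DR_tz|_j\le|R_tz|_j$ we get
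\begin{equation}\label{eq:R}
\|Dz\|_\Omega\le\|z\|_\Omega,\qquad\|R_sz\|_\Omega\le(1+|s|)\|z\|_\Omega .
\end{equation}
Finally, let $\Omega$ be the disjoint union of $\Omega_1,\dots,\Omega_m$. Writing the restriction of $u$ to $\Omega_i$ as $c_i$ times a vector in the unit ball of $\ell_{q'}$ gives
\begin{equation}\label{eq:self}
\|z\|_\Omega=\sup\Big\{\sum_{i=1}^mc_i\,\|R_{\log c_i}z\|_{\Omega_i}\colon c_i>0,\ \sum_{i=1}^mc_i^{q'}\le1\Big\}.
\end{equation}

Let $\XX$ be the completion of the finitely supported families under $\|\cdot\|$. The projections onto the first $n$ pairs of coordinates commute with $R_s$, so they are contractive. Hence $(\ee_k)$, ordered by pairs, is a Schauder basis of $\XX$ with $1\le\|\ee_k\|\le2$ and $\|\ee_k^*\|\le1$. We identify $\XX$ with a space of null families. The estimates above extend to $\XX$ by continuity.

\begin{lemma}\label{lem:ag}
The basis $(\ee_k)$ is almost greedy, and $\varphi(m)/4\le\|z\|\le4\varphi(m)$ whenever $z$ has $m$ nonzero entries, all of modulus one.
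\end{lemma}

\begin{proof}
Let $N_k\le m<N_{k+1}$. Suppose that $h$ is a greedy sum of $z\in\XX$ with $m$ terms, and choose the ordering of $z$ accordingly. By \eqref{eq:squeeze} and \eqref{eq:decay},
\[
\|h\|\le\|z\|_{[0,k]}+\sum_{j\le k}|z-H_kz|_j+\sum_{j>k}|H_{k+1}z|_j\le5\|z\| .
\]
Now let $z$ be as in the statement. Then $|z|_j=\varphi(N_j)$ for $j\le k$ and $|z|_j=m/\psi(N_j)$ for $j>k$. Hence $\sum_j|z|_j\le4\varphi(m)$. By the minimality of $N_{k+1}$, either $\varphi(N_{k+1}-1)<2\varphi(N_k)$ or $\psi(N_{k+1}-1)<2\psi(N_k)$. In the first case $|z|_k\ge\varphi(m)/2$. In the second, $\psi(N_{k+1})\le4\psi(m)$, and so $|z|_{k+1}\ge\varphi(m)/4$. We conclude by \eqref{eq:squeeze}.
\end{proof}

Let $\Sym$ be the completion of $c_{00}$ under the symmetric norm $\|x\|_\Sym=(\sum_j|x|_j^q)^{1/q}$. Note that
\begin{equation}\label{eq:S}
\|x\|_\Sym=\|(x,0)\|\le\|(y,x)\| .
\end{equation}

\begin{lemma}\label{lem:lift}
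For every $x\in c_{00}$ there is $y\in c_{00}$ such that $\|(y,x)\|\lesssim\|x\|_\Sym$ and $\|y\|_\infty^2\lesssim\|x\|_\infty\|x\|_\Sym$.
\end{lemma}

\begin{proof}
Assume that $\|x\|_\Sym=1$. Put $x^{(k)}=H_kx-H_{k-1}x$ and $a_k=|x|_k+|x|_{k-1}$, with $|x|_{-1}=0$. Then $\sum_ka_k^q\le2^q$ and $\|x^{(k)}\|_\infty\le a_k$. By \eqref{eq:decay}, $|x^{(k)}|_j\le2^{1-|j-k|}a_k$. Define
\[
y=-\sum_k\log(a_k^{q-1})\,x^{(k)} .
\]
The first component of $R_{\log u_j}(y,x)$ is $\sum_k\log(u_j/a_k^{q-1})\,x^{(k)}$. Substituting $u=\tau a^{q-1}$ shows that $ua|\log(u/a^{q-1})|\lesssim u^{q'}+a^q$ for $u,a>0$. Hence, if $\sum_ju_j^{q'}\le1$,
\[
\sum_ju_j\big|R_{\log u_j}(y,x)\big|_j\lesssim\sum_ju_j|x|_j+\sum_{j,k}2^{-|j-k|}\big(u_j^{q'}+a_k^q\big)\lesssim1 .
\]
The vectors $x^{(k)}$ are disjointly supported and $a_k\le2$. Therefore
\[
\|y\|_\infty\lesssim\max_k|\log a_k|\,a_k^{1/2}\|x\|_\infty^{1/2}\lesssim\|x\|_\infty^{1/2}.\qedhere
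\]
\end{proof}

Call a sequence $(g_n)$ \emph{flat} if it is bounded in $\XX$, each $g_n$ is finitely supported, and $\|g_n\|_\infty\to0$. By \eqref{eq:basic}, for every flat sequence there are finite intervals $\Omega_n$ such that
\begin{equation}\label{eq:window}
\min\Omega_n\to\infty,\qquad\sum_{j\notin\Omega_n}|g_n|_j\to0 .
\end{equation}

\begin{lemma}\label{lem:twisted}
The space $\XX$ has a subspace $\YY$ with $\YY\simeq\XX/\YY\simeq\Sym$, and it is reflexive. If $\varphi$ has the LRP and the URP, then $\XX$ is superreflexive. If $\varphi(m)=m^{1/q}$, then $\Sym=\ell_q$.
\end{lemma}

\begin{proof}
Let $\YY$ be the closure of $\{(y,0)\colon y\in c_{00}\}$. The first assertion follows from \eqref{eq:S} and Lemma~\ref{lem:lift}. Reflexivity and superreflexivity are three-space properties (see \cite{ELP} for the latter), so it remains to examine $\Sym$.

Suppose that the partial sums of a sequence $x$ are bounded in $\Sym$. Then $x\in c_0$, because $\varphi$ is unbounded, and the partial sums converge by dominated convergence in $j$. So the unit vector basis of $\Sym$ is boundedly complete. If it had a block sequence equivalent to the basis of $\ell_1$, long averages would give a flat one. But by \eqref{eq:window} a flat sequence in $\Sym$ has a subsequence with an upper $\ell_q$-estimate. By James's theorem, $\Sym$ is reflexive.

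If $\varphi$ has the LRP and the URP, the ratios $N_{j+1}/N_j$ are bounded. Let $(x_n^*)$ be the non-increasing rearrangement of $|x|$, and put $a_j=\varphi(N_j)x^*_{N_j}$. Then $a_j\le|x|_j\lesssim\sum_{k\le j}2^{k-j}a_k$. Hence
\[
\|x\|_\Sym^q\approx\sum_ja_j^q\approx\sum_{n=1}^\infty\frac{(\varphi(n)x_n^*)^q}{n}.
\]
This Lorentz space is superreflexive when $1<q<\infty$ and $\varphi$ has both regularity properties \cite[Section 3]{ABW}. It equals $\ell_q$ when $\varphi(m)=m^{1/q}$.
\end{proof}

The next result is the heart of the proof. The twisting does not affect the order of magnitude of sums of unit vectors. On sums of $m$ terms of a flat sequence, however, it acts like $R_{-s}$ with $s\approx\log m$, and this is incompatible with \eqref{eq:T}.

\begin{proposition}\label{prop:large}
If $(\zz_n)$ is a truncation quasi-greedy basis of $\XX$, then
\[
\inf_n\,\sup_k|\zz_n^*(\ee_k)\,\ee_k^*(\zz_n)|>0 .
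\]
\end{proposition}

\begin{proof}
Put $\delta_n=\sup_k|\zz_n^*(\ee_k)\,\ee_k^*(\zz_n)|$. This is positive because $\zz_n^*(\zz_n)=1$. Suppose that $\delta_n\to0$ along an infinite set of indices. All limits are taken along this set, which we thin out when needed.

\emph{Step 1: the flat part of $\zz_n$.} Test the norm of $z\in\XX$ with $u_j=l^{-1/q'}$ for $l<j\le2l$. Since $|z|_j\le(1+|s|)|R_sz|_j$, we obtain
\[
\min_{l<j\le2l}|z|_j\le(1+\log l)\,l^{-1/q}\|z\| .
\]
So we can choose $k_n\to\infty$ with $N_{k_n}\delta_n\to0$ and $|\zz_n|_{k_n}\to0$. Put $h_n=H_{k_n}\zz_n$. Then $|\zz_n^*(h_n)|\le N_{k_n}\delta_n\to0$. Let $v_n$ be a partial sum of the expansion of $\zz_n-h_n$ with $\|\zz_n-h_n-v_n\|\to0$. By Lemma~\ref{lem:ag} and \eqref{eq:decay}, the sequence $(v_n)$ is flat, and
\[
\zz_n^*(v_n)\to1,\qquad\sum_{j\le k_n}|v_n|_j\to0,\qquad\sum_{j>k_n}|h_n|_j\to0 .
\]
Choose intervals $\Omega_n'=(k_n,k_n']$ with $\sum_{j\notin\Omega_n'}|v_n|_j\to0$. By \eqref{eq:squeeze} and \eqref{eq:R}, for each fixed $s$,
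\begin{equation}\label{eq:seen}
\|R_{-s}v_n\|\le\|R_{-s}\zz_n\|_{\Omega_n'}+o(1).
\end{equation}

\emph{Step 2: a duality estimate.} We claim that there is $C$ such that, for all $m\in\NN$ and all flat sequences $(g_n)$,
\begin{equation}\label{eq:key}
\limsup_n\|R_{-s}v_n\|\,|\zz_n^*(R_sg_n)|\le C\sup_n\|g_n\|,\qquad s=\frac{\log m}{q'} .
\end{equation}
We may assume that $\|g_n\|\le1$ and that the two factors converge to positive limits $\alpha$ and $\beta$. Let $\Omega_n$ be as in \eqref{eq:window}. Take a set $A$ of $m$ indices such that the intervals $\Omega_n$, $n\in A$, are pairwise disjoint, and so are the intervals $\Omega_n'$, $n\in A$. Below, $o(1)$ refers to $\min A\to\infty$ with $m$ fixed.

The average of a seminorm of $\sum\varepsilon_n\zz_n$ over all signs dominates its value at each $\zz_n$. So \eqref{eq:self} with $c_n=m^{-1/q'}$ and \eqref{eq:seen} give
\[
\Ave_\varepsilon\Big\|\sum_{n\in A}\varepsilon_n\zz_n\Big\|\ge m^{-1/q'}\sum_{n\in A}\|R_{-s}\zz_n\|_{\Omega_n'}\ge\alpha m^{1/q}-o(1).
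\]
Next let $\tau=\max_{n\in A}\sum_{j\notin\Omega_n}|g_n|_j$, so that $\tau=o(1)$. By \eqref{eq:squeeze}, \eqref{eq:R} and \eqref{eq:self}, for all signs,
\[
\Big\|\sum_{n\in A}\varepsilon_nR_sg_n\Big\|\le\sup_c\sum_{n\in A}c_n\big(1+|s+\log c_n|\big)+m^2(1+s)\tau .
\]
Here the last term accounts for each $g_n$ outside its own interval $\Omega_n$. Put $b_n=m^{1/q'}c_n$. Then $s+\log c_n=\log b_n$ and $\sum_nb_n^{q'}\le m$. Since $b(1+|\log b|)\lesssim1+b^{q'}$, the supremum is at most $C_qm^{1/q}$. Lemma~\ref{lem:random}, applied with $f_n=R_sg_n$, now gives $\alpha\beta\le2C_TC_q$. This proves \eqref{eq:key}.

\emph{Step 3: the contradiction.} We may assume that $\|Dv_n\|\to\alpha_0$ and $\zz_n^*(Dv_n)\to\beta_0$. Put $M=\sup_n\|v_n\|$. Taking $g_n=v_n$ in \eqref{eq:key} gives
\[
(s\alpha_0-M)\,|1+s\beta_0|\le CM
\]
for arbitrarily large $s$. This forces $\alpha_0=0$.

Thus the second component of $v_n$ tends to zero in $\Sym$. By Lemma~\ref{lem:lift} there are finitely supported $w_n$ with the same second component as $v_n$ and $\|w_n\|\to0$. The sequence $(v_n-w_n)$ is flat and its second components vanish. Applying Lemma~\ref{lem:lift} to its first components, we get a flat sequence $(g_n)$ with $Dg_n=v_n-w_n$.

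Put $b=\sup_n\|\zz_n^*\|$ and $M'=\sup_n\|g_n\|$. Since $\zz_n^*(Dg_n)\to1$ and $Dv_n\to0$,
\[
\liminf_n|\zz_n^*(R_sg_n)|\ge s-bM',\qquad\liminf_n\|R_{-s}v_n\|\ge1/b .
\]
For large $m$ this contradicts \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In view of Lemmas~\ref{lem:ag} and~\ref{lem:twisted}, with $q=p$ for (iii), it suffices to prove that every truncation quasi-greedy basis $(\zz_n)$ of $\XX$ satisfies $\|\sum_{n\in A}\zz_n\|\approx\varphi(|A|)$. By Proposition~\ref{prop:large} there are $t>0$ and a map $\kappa$ such that
\[
|\zz_n^*(\ee_{\kappa(n)})|\ge t,\qquad|\ee_{\kappa(n)}^*(\zz_n)|\ge t,\qquad n\in\NN .
\]
Suppose that $\kappa$ takes the value $k$ on a finite set $B$. For suitable unimodular scalars $a_n$, inequality \eqref{eq:T} with $f=\ee_k$ gives
\[
t^2|B|\le t\,\ee_k^*\Big(\sum_{n\in B}a_n\zz_n\Big)\le2C_T .
\]
So $\kappa$ is at most $L$-to-one for some $L$. For any finite $A$, Lemmas~\ref{lem:random} and~\ref{lem:ag} give
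\[
\Big\|\sum_{n\in A}\zz_n\Big\|\lesssim\Ave_\varepsilon\Big\|\sum_{n\in A}\varepsilon_n\ee_{\kappa(n)}\Big\|\lesssim L\,\varphi(|A|).
\]
For the reverse inequality choose $A'\subseteq A$ with $|A'|\ge|A|/L$ on which $\kappa$ is one-to-one. Apply Lemma~\ref{lem:random} to the basis $(\ee_k)$, and then \eqref{eq:T} to $(\zz_n)$:
\[
\frac{\varphi(|A|)}{L}\lesssim\Big\|\sum_{n\in A'}\ee_{\kappa(n)}\Big\|\lesssim\Ave_\varepsilon\Big\|\sum_{n\in A'}\varepsilon_n\zz_n\Big\|\lesssim\Big\|\sum_{n\in A}\zz_n\Big\| .\qedhere
\]
\end{proof}

\section{Spaces with an unconditional basis}\label{sec:unc}
\noindent To dispense with uniformity we must insert infinitely many systems at once, and so we must verify \eqref{eq:H}. The following lemma is an asymptotic form of the boundedness of averaging projections for subsymmetric bases \cite[Proposition 3.a.4]{LT1}. We identify vectors with their coefficient sequences, and write $\Ave_Bf$ for the mean of $f$ over $B$.

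\begin{lemma}\label{lem:ave}
Consider finitely many lattice norms on $c_{00}$ for which the unit vectors are normalized, and an increasing sequence of positive integers $(M_l)$. There are a subsequence $(N_j)$ of $(M_l)$ and sets
\[
B_{1,1}<B_{2,1}<B_{2,2}<B_{3,1}<\cdots,\qquad|B_{j,i}|=N_j,\quad1\le i\le j,
\]
such that each of the norms satisfies
\begin{equation}\label{eq:ave}
\Big\|\sum_{(j,i)\in I}\big(\Ave\nolimits_{B_{j,i}}|f|\big)\Ind_{B_{j,i}}\Big\|\le4\|f\|
\quad\text{if }|I|\le\min_{(j,i)\in I}j,
\end{equation}
and, with $\sigma_j=\bigcup_iB_{j,i}$,
\begin{equation}\label{eq:ave2}
\big(\Ave\nolimits_{\sigma_j}|f|\big)\|\Ind_{\sigma_j}\|\le4\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
All limits are taken along a fixed free ultrafilter on $\NN$. We describe the choices for one norm. Each condition imposed holds along the ultrafilter, so finitely many norms can be treated at once.

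A \emph{string} is a nonempty finite sequence of non-negative numbers. Given a Lipschitz function $F$ on $c_{00}$, a vector $h\in c_{00}$ and a string $b=(b_1,\dots,b_l)$, put
\[
F[h,b]=\lim_{n_1}\cdots\lim_{n_l}F\Big(h+\sum_kb_k\ee_{n_k}\Big).
\]
Suppose that $F$ is convex and is a non-decreasing function of the modulus of its argument. Then $F[h,b]$ is convex and non-decreasing in $b$, and inserting zeros in $b$ does not change it. This has the following consequence.
\begin{itemize}
\item[($*$)] $F[h,b]$ does not increase when a run of $N$ consecutive entries of $b$ is replaced by $N$ copies of half their mean.
\end{itemize}
Indeed, insert zeros around the run and average $2N-1$ consecutive translates of it. Each of the $N$ central entries of the average is the sum of the run divided by $2N-1$.

Let $\nu_\emptyset=\|\cdot\|$ and $\lambda(N)=\nu_\emptyset[0,(1,\dots,1)]$, with $N$ ones. For a string $c$, let $c^N$ be obtained by replacing each entry $c_i$ with $N$ copies of $c_i/\lambda(N)$. A \emph{word} is a finite sequence of strings. For a string $c$ and a word $w$ define recursively
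\[
\nu_{(c,w)}(h)=\lim_l\nu_w[h,c^{M_l}].
\]
Each $\nu_w$ is convex and non-decreasing in $|h|$. Moreover, $\nu_w(h)$ is $1$-Lipschitz in $h$ and in each entry of $w$.

Let $\epsilon_j=2^{-j-2}$, and suppose that $\sigma_1,\dots,\sigma_{j-1}$ have been chosen. By compactness we can choose $N_j$, and then $\sigma_j=\{n_1<\dots<n_{jN_j}\}$ beyond the earlier sets, so that
\begin{gather*}
|\nu_{(c,w)}(h)-\nu_w[h,c^{N_j}]|\le\epsilon_j,\\
\Big|\nu_w[h,b]-\nu_w\Big(h+\sum_kb_k\ee_{n_k}\Big)\Big|\le\epsilon_j .
\end{gather*}
These are required for all $h$ supported on the earlier sets with $\|h\|\le2j$, all $c$ and $w$ having at most $j$ entries each, all in $[0,2]$, and all $b\in[0,2]^{jN_j}$. Split $\sigma_j$ into $j$ consecutive runs $B_{j,i}$ of size $N_j$.

Let $f\ge0$ with $\|f\|\le1$. Taking $h=0$ and $w=\emptyset$ and using ($*$), we see that for every run $B$ in $\sigma_j$ both $\frac12(\Ave_Bf)\|\Ind_B\|$ and $\frac12(\Ave_Bf)\lambda(|B|)$ are at most $2$. In particular, \eqref{eq:ave2} holds.

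Now let $I$ be as in \eqref{eq:ave}, and let $j$ be a level that occurs in $I$. Let $f_j$ be the restriction of $f$ to the sets $B_{j,i}$ with $(j,i)\in I$. Obtain $g_j$ from $f_j$ by replacing it, on each of these sets, with half its mean. Let $c_j$ be the string of these half means multiplied by $\lambda(N_j)$. Its entries are at most $2$. By ($*$) and the choice of $\sigma_j$, for $h$ and $w$ as above,
\[
\nu_w(h+f_j)\ge\nu_{(c_j,w)}(h)-2\epsilon_j,\qquad\nu_{(c_j,w)}(h)\ge\nu_w(h+g_j)-2\epsilon_j .
\]
Starting from $\nu_\emptyset(\sum_jf_j)\le1$, apply the first inequality from the highest level down to the lowest. Then apply the second from the lowest level up to the highest. At level $j$ the vector $h$ has norm at most $2|I|\le2j$ and the word has at most $|I|\le j$ entries, so every step is allowed. We obtain $\|\sum_jg_j\|\le1+4\sum_j\epsilon_j\le2$, which is \eqref{eq:ave}.
\end{proof}

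\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \cite[Sections 1.d and 1.f]{LT2}, after renorming and rescaling we may regard $\XX$ as a sequence lattice which is $s$-convex and $s'$-concave, with constants one, for some $1<s\le2$. Then $\XX^*$ is $s$-convex too. So $f\mapsto\|\,|f|^{1/s}\|^s$ is a lattice norm both for the norm of $\XX$ and for that of $\XX^*$.

Apply Lemma~\ref{lem:ave} to these two norms with $M_l=2^l$. Write $B_j=B_{j,1}$, and equip $B_j$ with the uniform probability. If $|A|\le\min A$, then in both $\XX$ and $\XX^*$,
\begin{equation}\label{eq:Ls}
\Big\|\sum_{j\in A}\|f\|_{L_s(B_j)}\Ind_{B_j}\Big\|\lesssim\|f\| .
\end{equation}
By H\"older's inequality and \eqref{eq:Ls} in $\XX^*$, every $g\in\XX$ supported on $\bigcup_{j\in A}B_j$ satisfies
\begin{equation}\label{eq:Ls2}
\|g\|\lesssim\Big\|\sum_{j\in A}\|g\|_{L_{s'}(B_j)}\Ind_{B_j}\Big\| .
\end{equation}

Since $2^j$ divides $N_j$, there are Rademacher functions $\omega_{j,1},\dots,\omega_{j,j}$ on $B_j$. Put $\lambda_j=\|\Ind_{B_j}\|$ and
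\[
\rr_{j,i}=\omega_{j,i}/\lambda_j,\qquad\rr_{j,i}^*(f)=\lambda_j\Ave\nolimits_{B_j}(\omega_{j,i}f).
\]
Khintchine's inequality and its dual form give
\[
\Big\|\sum_ic_i\omega_{j,i}\Big\|_{L_{s'}(B_j)}\lesssim\|c\|_2,\qquad
\big\|\big(\Ave\nolimits_{B_j}(\omega_{j,i}f)\big)_i\big\|_2\lesssim\|f\|_{L_s(B_j)} .
\]
Combined with \eqref{eq:Ls} and \eqref{eq:Ls2}, these show that we have $2$-systems with a common constant. They also show that
\[
\Big\|\sum_{(j,i)\in I}\rr_{j,i}^*(f)\,\rr_{j,i}\Big\|\lesssim\|f\|
\]
whenever the set $A$ of levels occurring in $I$ satisfies $|A|\le\min A$. The flatness tends to zero because $N_j^{1/s'}\le\lambda_j\le N_j^{1/s}$.

If $\|f\|\le1$, then $\sum_j\|S_{B_j}f\|^{s'}\le1$. So the number of levels $j$ at which some $|\rr_{j,i}^*(f)|$ is at least $t$ is bounded in terms of $t$ alone. This proves \eqref{eq:H}. The quasi-greedy basis given by Lemma~\ref{lem:insert}(ii) is democratic by hypothesis, and therefore $\varphi(d)\approx d^{1/2}$.
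\end{proof}

In particular, the superreflexive spaces of Theorem~\ref{thm:B} have no unconditional basis when $\varphi(m)\not\approx m^{1/2}$. For Theorem~\ref{thm:D} we insert copies of $\ell_1^d$ instead.

\begin{proposition}\label{prop:l1}
Let $\XB$ be a normalized $1$-unconditional democratic basis of $\XX$. Suppose that the infimum of $\|f_1+\dots+f_n\|$ over all normalized successive blocks $f_1,\dots,f_n$ tends to infinity with $n$. If $\varphi$ fails the URP and $\varphi(m)/m\to0$, then $\XX$ has a quasi-greedy basis that is not democratic.
\end{proposition}

\begin{proof}
By \eqref{eq:nolrp} there is an increasing sequence $(M_l)$ with $\psi(lM_l)<2\psi(M_l)$. Apply Lemma~\ref{lem:ave}. Since $\psi$ is non-decreasing, $j\varphi(N_j)\le2\varphi(jN_j)$. Put
\[
\rr_{j,i}=\Ind_{B_{j,i}}/\varphi(N_j),\qquad\rr_{j,i}^*(f)=\varphi(N_j)\Ave\nolimits_{B_{j,i}}f .
\]
By democracy and \eqref{eq:ave2},
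\[
\sum_i|\rr_{j,i}^*(f)|\le2\varphi(jN_j)\Ave\nolimits_{\sigma_j}|f|\lesssim\|f\| .
\]
So these are $1$-systems with a common constant, and their flatness tends to zero.

Given $t>0$, choose $J$ so large that the sum of any $J$ of the vectors $\rr_{j,i}$ has norm greater than $4/t$. If $\|f\|\le1$, then by \eqref{eq:ave} fewer than $J$ pairs with $j>J$ satisfy $|\rr_{j,i}^*(f)|\ge t$. Using \eqref{eq:ave} again we get \eqref{eq:H} with $C=4$. The basis given by Lemma~\ref{lem:insert}(ii) is not democratic, because $\varphi(d)/d\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\mathbb G$ be the space with which Gowers solved the hyperplane problem \cite{Go}. Every operator on $\mathbb G$ is the sum of a diagonal operator and a strictly singular one \cite{GM}. By a theorem of Albiac and Ansorena \cite{AA}, this implies that every complemented subspace of $\mathbb G$ has a unique unconditional basis up to equivalence and permutation.

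The canonical basis of $\mathbb G$ is normalized and $1$-unconditional. With $\theta(n)=\log_2(n+1)$, the definition of the norm gives
\[
\sup\frac1{\theta(n)}\sum_{i=1}^n\|S_{E_i}f\|\le\|f\|\le\max\Big\{\|f\|_\infty,\ \sup\frac1{\sqrt{\theta(n)}}\sum_{i=1}^n\|S_{E_i}f\|\Big\},
\]
where the suprema run over $n\ge2$ and $E_1<\dots<E_n$.

The fundamental function $\varphi_0$ of this basis is subadditive, so $\varphi_0(m)/m$ has a limit $\mu$. For every $\epsilon>0$ there is $C_\epsilon$ with $\varphi_0(m)\le(\mu+\epsilon)m+C_\epsilon$. Fix $n_0$, and use this bound in the right-hand inequality when $n\le n_0$ and the bound $\varphi_0(m)\le m$ when $n>n_0$. Letting $m\to\infty$ we get
\[
\mu\le\max\{\theta(2)^{-1/2}(\mu+\epsilon),\ \theta(n_0)^{-1/2}\}.
\]
Since $\theta(2)>1$, it follows that $\mu=0$.

By Ramsey's theorem there are a subsequence $\XB$ of the basis and numbers $s_m$ such that, with the indexing of $\XB$,
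\[
\big|\,\|\Ind_A\|-s_{|A|}\big|\le1\quad\text{whenever }\min A>l\text{ and }|A|\le2^l\text{ for some }l .
\]
Given any $A$ with $|A|=m$, discard its first $\lceil\log_2m\rceil$ elements and compare with a set of size $m$ located far out. This gives $\|\Ind_A\|=s_m+O(\log(m+1))$. Since $\|\Ind_A\|\ge m/\theta(m)$, the basis $\XB$ is democratic.

Its fundamental function satisfies $m/\theta(m)\le\varphi(m)\le\varphi_0(m)$. So $\varphi$ fails the URP and $\varphi(m)/m\to0$. The closed span of $\XB$ is complemented in $\mathbb G$, and Proposition~\ref{prop:l1} applies to it.
\end{proof}

Our results determine which fundamental functions can be forced. They do not describe intrinsically the spaces that force $m^{1/2}$ or $m$. They also leave the following case open.

\begin{question}
Suppose that a Banach space with an unconditional basis forces democracy but is not superreflexive. Must the fundamental function of that basis, once normalized, be equivalent to $1$, $m^{1/2}$ or $m$?
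\end{question}

\end{document}
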